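\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the stochastic reconstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kern (2021) extended Lê's stochastic sewing lemma to random germs of distributions on $\R^d$. We give a short proof of his stochastic reconstruction theorem which uses only a smooth partition of unity and Burkholder's inequality for one-parameter martingales. The reconstruction is obtained as a limit of left-point Riemann sums. The proof also removes several hypotheses: the filtrations need not commute or be right-continuous, and the order of the test functions is unrestricted. The two-sided version of the theorem follows in a few lines.
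\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The proof in a nutshell}

Hairer's reconstruction theorem \cite{Hai} glues local descriptions of a distribution into a global one. In the form due to Caravenna and Zambotti \cite{CZ}, it starts from distributions $(F_x)_{x\in\R^d}$ with
\[
|(F_x-F_y)(\psi_y^\lambda)|\lesssim\lambda^\alpha(|x-y|+\lambda)^{\gamma-\alpha},\qquad\gamma>0,
\]
where $\psi_y^\lambda$ is a test function localized at scale $\lambda$ near $y$. It produces a unique distribution $f$ with $|(f-F_x)(\psi_x^\lambda)|\lesssim\lambda^\gamma$.

Its one-dimensional relative is the sewing lemma \cite{Gub,FL}. Lê \cite{Le} showed that for adapted random data, sewing needs the full exponent only for conditional expectations. For the $L_p$-norms themselves, the exponent may be lowered by $\frac12$. Kern \cite{Ker} proved that in reconstruction this gain is available once for each direction that carries a filtration. For the usual scaling of $\R^d$, his result can be summarized as follows.

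\begin{theorem}[\cite{Ker}, informal version]
Let $(F_x)$ be adapted to filtrations in $e\le d$ directions. Suppose that it is coherent in $L_p$ with exponent $\gamma-\frac e2$, and with exponent $\gamma>0$ after conditioning on the past in any one of these directions. Then there is a unique adapted random distribution $f$ for which $(f-F_x)(\psi_x^\lambda)$ has size $\lambda^{\gamma-e/2}$, and size $\lambda^\gamma$ after such conditioning.
\end{theorem}

The precise statement is Theorem \ref{thm:main}. The proof in \cite{Ker} expands in Daubechies wavelets and splits the error into three kinds of terms. One kind is estimated by a backward induction over repeatedly centered arrays, which requires the filtrations to commute. A density argument then extends the result to all admissible test functions. We know of no other proof. The later extension to rectangular increments \cite{BK} also uses wavelets and commuting filtrations.

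Our proof rests on three observations.
\begin{itemize}
\item \emph{Let the test function choose the base point.} Put $A(\varphi)=F_c(\varphi)$, where $c$ is the lower corner of the support of $\varphi$. This map is adapted and already satisfies both bounds required of $f$. It only fails to be additive.
\item \emph{Riemann sums restore additivity.} Cut $\varphi$ into pieces of size $\epsilon$, apply $A$ to each piece, and add. The result is additive up to an error of order $\epsilon^\gamma$. Applied to the common refinement of two partitions, the same estimate shows that the sums converge.
\item \emph{Average one direction at a time.} The hypotheses in one direction survive averaging over the other directions. Hence the one-parameter martingale estimate can be applied $e$ times, without ever composing conditional expectations of different filtrations.
\end{itemize}

\begin{remark}
The closest earlier work on the analytic side is by Singh and Teichmann \cite{ST}. They replace wavelets by rescaled partitions of unity to prove the deterministic reconstruction bounds for smooth models, and reach general models by approximation. Thus the use of such partitions is not new. Comparing Riemann sums at successive scales is the usual sewing argument.

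The deterministic proofs by mollification \cite{CZ,Zor}, which \cite{Ker} suggests as an alternative route, use kernels with vanishing moments and two series of error terms. In return they need coherence for only one test function. Kern's definition of coherence is uniform in the test function, and we make use of this.
\end{remark}

\begin{remark}
The probabilistic input is Lê's combination of Doob's decomposition with Burkholder's inequality \cite{Le}. We use it with the centering removed from the right-hand side, a form recorded in \cite{BHK}. Applying it once per direction, after splitting the mesh into residue classes, is Kern's idea. For fields that are exact martingale differences in each direction, it is pointed out in \cite{BCZ} that a Burkholder inequality holds without commutation.
\end{remark}

\subsection{The structure of this paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} states the stochastic reconstruction theorem and its two-sided variation, and Section \ref{sec:proofs} proves them. The one-parameter martingale estimate is derived in the appendix from Burkholder's inequality, which is the only result we quote. The variation for covariances in \cite[Section 3.3]{Ker} is a separate theorem with different hypotheses, and we do not treat it.

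\section{Preliminaries}\label{sec:prelim}

Fix integers $d\ge1$, $0\le e\le d$ and $r\ge0$, an exponent $2\le p<\infty$, and real numbers $s_1,\dots,s_d>0$. We write
\[
S^\lambda x=(\lambda^{s_1}x_1,\dots,\lambda^{s_d}x_d),\qquad
|x|=\sum_{i=1}^d|x_i|^{1/s_i},\qquad
|S|=\sum_{i=1}^ds_i,\qquad E=\sum_{i=1}^es_i .
\]
A \emph{test function} is an element of $C_c^r=C_c^r(\R^d)$. Its norm and its localizations are
\[
\norm{\psi}_{C^r}=\sum_{k_1+\dots+k_d\le r}\norm{\partial^k\psi}_\infty,
\qquad
\psi_x^\lambda=\lambda^{-|S|}\,\psi\big(S^{1/\lambda}(\cdot-x)\big).
\]
A \emph{random distribution} is a linear map $f:C_c^r\to L_p(\Omega)$ such that, for each compact $K\subset\R^d$, we have $\norm{f(\psi)}_{L_p}\le C_K\norm{\psi}_{C^r}$ whenever $\supp\psi\subset K$. A \emph{random germ} is a family $(F_x)_{x\in\R^d}$ of random distributions.

The probability space carries $e$ arbitrary filtrations $(\F^{(i)}_t)_{t\in\R}$, and $\EE^i_t$ denotes conditional expectation given $\F^{(i)}_t$. Random variables that agree almost surely are identified, so uniqueness always means uniqueness up to modification. An element of $L_p$ is called measurable for a $\sigma$-algebra if one of its representatives is. For complete filtrations, as in \cite{Ker}, every representative is then measurable.

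\section{Main results}\label{sec:main}

\subsection{Stochastic reconstruction}

The following two notions are those of \cite[Section 3.1]{Ker}, where the first is called having \emph{stochastic dimension $e$}. For $R>0$, put
\[
B_R=[0,R]^e\times[-R,R]^{d-e}.
\]

\begin{definition}
A random germ is \emph{adapted} if $F_x(\psi)$ is $\F^{(i)}_{\max(x_i,t)}$-measurable whenever $i\le e$ and $\supp\psi\subset\{y:y_i\le t\}$. A map $f:C_c^r\to L_p$, linear or not, is \emph{adapted} if $f(\psi)$ is $\F^{(i)}_t$-measurable for all such $i,t,\psi$.
\end{definition}

\begin{definition}\label{def:coh}
An adapted germ is \emph{stochastically $\gamma$-coherent} if there is an $\alpha\in\R$ such that, for every compact $K$ and every $R>0$,
\begin{align}
\norm{(F_x-F_y)(\psi_y^\lambda)}_{L_p}&\lesssim\lambda^\alpha(|x-y|+\lambda)^{\gamma-\frac E2-\alpha}\norm{\psi}_{C^r},\label{coh1}\\
\norm{\EE^i_{x_i}(F_x-F_y)(\psi_y^\lambda)}_{L_p}&\lesssim\lambda^\alpha(|x-y|+\lambda)^{\gamma-\alpha}\norm{\psi}_{C^r},\qquad i\le e,\label{coh2}
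\end{align}
uniformly over $\lambda\in(0,1]$, test functions $\psi$ supported in $B_R$, and $x,y\in K$ with $x_j\le y_j$ for all $j\le e$.
\end{definition}

\begin{theorem}[Stochastic reconstruction]\label{thm:main}
Let $(F_x)$ be an adapted germ which is stochastically $\gamma$-coherent for some $\gamma>0$. There is an adapted random distribution $f$ such that, for every compact $K$ and every $R>0$,
\begin{align}
\norm{(f-F_x)(\psi_x^\lambda)}_{L_p}&\lesssim\lambda^{\gamma-\frac E2}\norm{\psi}_{C^r},\label{rec1}\\
\norm{\EE^i_{x_i}(f-F_x)(\psi_x^\lambda)}_{L_p}&\lesssim\lambda^{\gamma}\norm{\psi}_{C^r},\qquad i\le e,\label{rec2}
\end{align}
uniformly over $x\in K$, $\lambda\in(0,1]$ and test functions $\psi$ supported in $B_R$. No other adapted random distribution satisfies these bounds, even if they are required only for $\psi$ supported in $[\frac14,2]^d$.
\end{theorem}

\begin{remark}
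This contains the theorem of \cite[Section 3.1]{Ker}. That theorem also assumes that the filtrations are right-continuous and orthogonal (that is, their conditional expectations commute), that $\alpha<0$, and that
\[
r\min_is_i>\max\big(-\alpha,\tfrac E2-\gamma\big).
\]
Its bounds concern test functions supported in sets $[\eta,R]^e\times[-R,R]^{d-e}$. The proof there takes $\eta>0$ to leave room for a wavelet. Theorem \ref{thm:main} gives existence with $\eta=0$, while its uniqueness statement needs only $\eta>0$.
\end{remark}

\subsection{Two-sided reconstruction}

Following \cite[Section 3.2]{Ker}, define \emph{two-sided stochastic $\gamma$-coherence} as in Definition \ref{def:coh} with three changes: $x,y\in K$ are arbitrary, $\psi$ is supported in $[-R,R]^d$, and $\EE^i_{x_i}$ is replaced by $\EE^i_{y_i-\lambda^{s_i}R}$.

\begin{theorem}[Two-sided stochastic reconstruction]\label{thm:two}
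Let $(F_x)$ be adapted and two-sided stochastically $\gamma$-coherent for some $\gamma>0$. There is an adapted random distribution $f$ such that, for all $R>0$ and $\eta\ge0$, the bounds \eqref{rec1} and \eqref{rec2} hold for $\psi$ supported in $[-R,R]^d$, with $\EE^i_{x_i}$ replaced by $\EE^i_{x_i-\lambda^{s_i}(R+\eta)}$. The bounds with $\eta>0$ determine $f$ among adapted random distributions.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:two}}\label{sec:proofs}

In Theorem \ref{thm:main} it suffices to consider $R\ge2$. Throughout, $x$ lies in a compact set $K$ and $\lambda\in(0,1]$. Implicit constants may depend on $K$, $R$, the germ and the fixed parameters, but not on points, scales or test functions. Put $Q_x^\lambda=x+S^\lambda B_R$. We measure test functions and random variables by the norms
\[
[\varphi]_\lambda=\sum_{k_1+\dots+k_d\le r}\lambda^{k\cdot s}\norm{\partial^k\varphi}_\infty,
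\qquad
N_x^\lambda(Z)=\lambda^{-|S|}\Big(\lambda^{\frac E2}\norm{Z}_{L_p}+\sum_{i=1}^e\norm{\EE^i_{x_i}Z}_{L_p}\Big).
\]
For fixed $\lambda$, the second norm is equivalent to the $L_p$-norm. Since $[\psi_x^\lambda]_\lambda=\lambda^{-|S|}\norm{\psi}_{C^r}$, the bounds \eqref{rec1} and \eqref{rec2} together say exactly that
\begin{equation}\label{goal}
N_x^\lambda\big(f(\varphi)-F_x(\varphi)\big)\lesssim\lambda^\gamma[\varphi]_\lambda
\qquad\text{whenever }\supp\varphi\subset Q_x^\lambda .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Choose a smooth $\chi$ supported in $[\frac14,2]^d$ with $\sum_{k\in\Z^d}\chi(\cdot-k)=1$. For instance, take a nonnegative bump supported in that cube and positive on $[\frac12,\frac32]^d$, and divide it by the sum of its integer translates. The functions
\[
\chi_{z,\epsilon}=\chi\big(S^{1/\epsilon}(\cdot-z)\big),\qquad z\in\Delta_\epsilon:=S^\epsilon\Z^d,
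\]
form a partition of unity, and $\chi_{z,\epsilon}$ is supported in the \emph{cell} $P_z^\epsilon=z+S^\epsilon[0,2]^d$. The Leibniz rule and $\norm{\partial^k\chi_{z,\delta}}_\infty\lesssim\delta^{-k\cdot s}$ give
\begin{equation}\label{leibniz}
[\chi_{z,\delta}\varphi]_\epsilon\lesssim[\varphi]_\epsilon\le[\varphi]_\lambda
\qquad\text{if }\epsilon\le2\delta\text{ and }\epsilon\le\lambda .
\end{equation}

The \emph{lower corner} of a nonempty compact set $M\subset\R^d$ is the point $c(M)$ with coordinates $c(M)_i=\min_{y\in M}y_i$. Set $A(0)=0$, and define
\begin{equation}\label{sums}
A(\varphi)=F_{c(\supp\varphi)}(\varphi)\quad(\varphi\neq0),
\qquad\qquad
A_\epsilon(\varphi)=\sum_{z\in\Delta_\epsilon}A(\chi_{z,\epsilon}\varphi).
\end{equation}
The sum has finitely many nonzero terms. We will show the following:
\begin{enumerate}
\item $A_\epsilon$ is additive up to an error of order $\epsilon^\gamma$ (Lemmas \ref{lem:corner} to \ref{lem:add}).
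\item $A_\epsilon$ converges to an adapted random distribution satisfying \eqref{goal} (Lemma \ref{lem:exist}).
\item There is only one such distribution (Lemma \ref{lem:unique}).
\end{enumerate}
Coherence is used only in the first lemma.

\begin{lemma}\label{lem:corner}
The map $A$ is adapted, $A(t\varphi)=tA(\varphi)$ for $t\in\R$, and \eqref{goal} holds with $A$ in place of $f$.
\end{lemma}

\begin{proof}
Let $\varphi\ne0$ and $y=c(\supp\varphi)$. If $\supp\varphi\subset\{u:u_i\le t\}$, then $y_i\le t$, so $A$ is adapted. It is homogeneous because a nonzero factor does not change the support.

Now let $\supp\varphi\subset Q_x^\lambda$. As $Q_x^\lambda$ is a box, $y\in Q_x^\lambda\subset K+B_R$. Hence $x_j\le y_j$ for $j\le e$, and $\lambda\le|x-y|+\lambda\lesssim\lambda$. Moreover $\varphi=\psi_y^\lambda$, where $\supp\psi\subset[0,2R]^d\subset B_{2R}$ and $\norm{\psi}_{C^r}=\lambda^{|S|}[\varphi]_\lambda$. So \eqref{coh1} and \eqref{coh2} give $N_x^\lambda((F_y-F_x)(\varphi))\lesssim\lambda^\gamma[\varphi]_\lambda$.
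\end{proof}

The next lemma contains all the stochastic cancellation. Given $Q_x^\lambda$ and $0<\epsilon\le\lambda$, write
\[
I=\{z\in\Delta_\epsilon:P_z^\epsilon\cap Q_x^\lambda\ne\emptyset\},
\qquad
\bar z=c(P_z^\epsilon\cap Q_x^\lambda)\quad\text{for }z\in I .
\]
Thus $\bar z\in Q_x^\lambda$, and $\bar z_i=\max(x_i,z_i)$ for $i\le e$.

\begin{lemma}\label{lem:stoch}
For each $z\in I$, let $Z_z\in L_p$ be $\F^{(i)}_{z_i+2\epsilon^{s_i}}$-measurable for all $i\le e$. Then
\[
N_x^\lambda\Big(\sum_{z\in I}Z_z\Big)\lesssim\max_{z\in I}N_{\bar z}^\epsilon(Z_z).
\]
\end{lemma}

\begin{proof}
Write the maximum as $\epsilon^{-|S|}b$. By the definition of $N_{\bar z}^\epsilon$ and the tower property,
\begin{equation}\label{three}
\norm{Z_z}_{L_p}\le\epsilon^{-\frac E2}b,\qquad
\norm{\EE^i_{z_i}Z_z}_{L_p}\le b,\qquad
\norm{\EE^i_{x_i}Z_z}_{L_p}\le b\qquad(i\le e).
\end{equation}
We have $I=I_1\times\dots\times I_d$, where $I_i$ consists of $n_i$ consecutive multiples of $\epsilon^{s_i}$ and
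\[
(\lambda/\epsilon)^{s_i}\le n_i\le(2R+3)(\lambda/\epsilon)^{s_i}.
\]

For $0\le j\le e$, consider the averages of $Z_z$ over $(z_1,\dots,z_j)\in I_1\times\dots\times I_j$, with the other coordinates held fixed. Let $a_j$ be the largest of their $L_p$-norms, so that $a_0\le\epsilon^{-E/2}b$. For $j\ge1$, such an average equals $n_j^{-1}\sum_{t\in I_j}Y_t$, where $Y_t$ is the average over the first $j-1$ coordinates with $z_j=t$. In particular $\norm{Y_t}_{L_p}\le a_{j-1}$. Since all terms in $Y_t$ have the same $j$-th coordinate, $Y_t$ is $\F^{(j)}_{t+2\epsilon^{s_j}}$-measurable and $\norm{\EE^j_tY_t}_{L_p}\le b$. The one-parameter estimate of Lemma \ref{lem:bdg} now gives
\[
a_j\lesssim b+n_j^{-1/2}a_{j-1}.
\]
After $e$ steps, using $\lambda\le1$, we obtain
\[
a_e\lesssim b+(n_1\cdots n_e)^{-1/2}\epsilon^{-\frac E2}b\le2\lambda^{-\frac E2}b .
\]
Let $Y$ be the average of $Z_z$ over all of $I$. The triangle inequality and \eqref{three} give $\norm{Y}_{L_p}\le a_e$ and $\norm{\EE^i_{x_i}Y}_{L_p}\le b$. Hence $N_x^\lambda(Y)\lesssim\lambda^{-|S|}b$. Multiplying by $\#I\lesssim(\lambda/\epsilon)^{|S|}$ proves the claim.
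\end{proof}

\begin{lemma}\label{lem:add}
Let $0<\epsilon\le\lambda$, and let $\varphi=\sum_j\varphi_j$ be a finite sum of test functions, each supported in $Q_x^\lambda$. Then, with a constant independent of the number of summands,
\[
N_x^\lambda\Big(A_\epsilon(\varphi)-\sum_jA_\epsilon(\varphi_j)\Big)
\lesssim\epsilon^\gamma\max_{z\in I}\sum_j[\chi_{z,\epsilon}\varphi_j]_\epsilon .
\]
\end{lemma}

\begin{proof}
The difference on the left is $\sum_{z\in I}Z_z$, where
\[
Z_z=A(\chi_{z,\epsilon}\varphi)-\sum_jA(\chi_{z,\epsilon}\varphi_j)
=(A-F_{\bar z})(\chi_{z,\epsilon}\varphi)-\sum_j(A-F_{\bar z})(\chi_{z,\epsilon}\varphi_j).
\]
The second equality is the linearity of $F_{\bar z}$. All test functions here are supported in $P_z^\epsilon\cap Q_x^\lambda$. Since $A$ is adapted, $Z_z$ has the measurability required in Lemma \ref{lem:stoch}. Since $R\ge2$, we also have $P_z^\epsilon\cap Q_x^\lambda\subset Q_{\bar z}^\epsilon$. So Lemma \ref{lem:corner}, used at scale $\epsilon$ on the compact set $K+B_R$, gives
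\[
N_{\bar z}^\epsilon(Z_z)\lesssim\epsilon^\gamma\Big([\chi_{z,\epsilon}\varphi]_\epsilon+\sum_j[\chi_{z,\epsilon}\varphi_j]_\epsilon\Big)
\le2\epsilon^\gamma\sum_j[\chi_{z,\epsilon}\varphi_j]_\epsilon .
\]
Now apply Lemma \ref{lem:stoch}.
\end{proof}

\begin{lemma}\label{lem:exist}
For every test function $\varphi$, the limit $f(\varphi)=\lim_{\epsilon\to0}A_\epsilon(\varphi)$ exists in $L_p$. The map $f$ satisfies \eqref{goal} and is an adapted random distribution.
\end{lemma}

\begin{proof}
\emph{Convergence.} Let $\supp\varphi\subset Q_x^\lambda$, and let $\epsilon,\delta\in(0,\lambda]$ satisfy $\frac12\le\epsilon/\delta\le2$. Apply Lemma \ref{lem:add} to $\varphi=\sum_{w\in\Delta_\delta}\chi_{w,\delta}\varphi$. Each cell of scale $\epsilon$ meets a bounded number of cells of scale $\delta$, and two uses of \eqref{leibniz} give $[\chi_{z,\epsilon}\chi_{w,\delta}\varphi]_\epsilon\lesssim[\varphi]_\lambda$. Therefore
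\[
N_x^\lambda\Big(A_\epsilon(\varphi)-\sum_{z\in\Delta_\epsilon}\sum_{w\in\Delta_\delta}A(\chi_{z,\epsilon}\chi_{w,\delta}\varphi)\Big)\lesssim\epsilon^\gamma[\varphi]_\lambda .
\]
The double sum is symmetric in $\epsilon$ and $\delta$. Exchanging them and subtracting yields
\begin{equation}\label{cauchy}
N_x^\lambda\big(A_\epsilon(\varphi)-A_\delta(\varphi)\big)\lesssim\epsilon^\gamma[\varphi]_\lambda .
\end{equation}
This extends to all $0<\delta\le\epsilon\le\lambda$: halve $\epsilon$ until it lies in $[\delta,2\delta)$, and add the errors, which are bounded by a geometric series because $\gamma>0$. Every compact set lies in $Q_x^1$ for suitable $x$ and $R$, and the sums \eqref{sums} do not depend on this choice. Hence the limit exists for every $\varphi$.

\emph{The bound.} Taking $\epsilon=\lambda$ and $\delta\to0$ in \eqref{cauchy} gives $N_x^\lambda(f(\varphi)-A_\lambda(\varphi))\lesssim\lambda^\gamma[\varphi]_\lambda$. By Lemma \ref{lem:corner} and \eqref{leibniz}, the same bound holds for each term of
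\[
A_\lambda(\varphi)-F_x(\varphi)=\sum_{z\in\Delta_\lambda}(A-F_x)(\chi_{z,\lambda}\varphi).
\]
At most $(2R+3)^d$ of these terms are nonzero, so \eqref{goal} follows.

\emph{The limit is an adapted random distribution.} Each $A_\epsilon$ is homogeneous and adapted, since $A$ is and since $\supp(\chi_{z,\epsilon}\varphi)\subset\supp\varphi$. Both properties pass to limits in $L_p$. Lemma \ref{lem:add} with two summands and $\lambda=1$, together with \eqref{leibniz}, shows that
\[
\norm{A_\epsilon(\varphi_1+\varphi_2)-A_\epsilon(\varphi_1)-A_\epsilon(\varphi_2)}_{L_p}\lesssim\epsilon^\gamma\big([\varphi_1]_1+[\varphi_2]_1\big)\longrightarrow0 .
\]
Thus $f$ is linear. Finally, \eqref{goal} with $\lambda=1$ gives $\norm{f(\varphi)}_{L_p}\lesssim\norm{F_x(\varphi)}_{L_p}+[\varphi]_1\lesssim\norm{\varphi}_{C^r}$ for $\varphi$ supported in any fixed box $Q_x^1$.
\end{proof}

\begin{lemma}\label{lem:unique}
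At most one adapted random distribution satisfies \eqref{rec1} and \eqref{rec2} for all $\psi$ supported in $[\frac14,2]^d$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be two such distributions, and let $\varphi$ be a test function. Take $\lambda=1$, and choose $x$ and $R$ with $\supp\varphi+[-2,0]^d\subset Q_x^1$. For $\epsilon\le1$, write
\[
(f-g)(\varphi)=\sum_{z\in I}Z_z,\qquad
Z_z=(f-F_z)(\chi_{z,\epsilon}\varphi)-(g-F_z)(\chi_{z,\epsilon}\varphi).
\]
If $\chi_{z,\epsilon}\varphi\ne0$, then $z\in Q_x^1$, and so $\bar z=z$. As $\chi_{z,\epsilon}\varphi$ is supported in $z+S^\epsilon[\frac14,2]^d$, the assumed bounds and \eqref{leibniz} give $N_{\bar z}^\epsilon(Z_z)\lesssim\epsilon^\gamma[\varphi]_1$. Since $f-g$ is adapted, Lemma \ref{lem:stoch} applies and yields $\norm{(f-g)(\varphi)}_{L_p}\lesssim\epsilon^\gamma[\varphi]_1$. Let $\epsilon\to0$.
\end{proof}

Lemmas \ref{lem:exist} and \ref{lem:unique} prove Theorem \ref{thm:main}.

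\subsection{Proof of Theorem \ref{thm:two}}

For $\rho>0$, let $m=x+S^\lambda(\rho,\dots,\rho,0,\dots,0)$, with $e$ entries equal to $\rho$, and let $U=m+S^\lambda[-\rho,\rho]^d$. Then $m_i-\lambda^{s_i}\rho=x_i$ for $i\le e$, and
\[
x+S^\lambda B_\rho\subset U\subset x+S^\lambda B_{2\rho}.
\]
Two-sided coherence with radius $\rho$ gives
\begin{equation}\label{shift}
N_x^\lambda\big((F_u-F_m)(\varphi)\big)\lesssim\lambda^\gamma[\varphi]_\lambda
\qquad\text{whenever }u\in U\text{ and }\supp\varphi\subset U .
\end{equation}
Take $\rho=R$ and subtract the cases $u=c(\supp\varphi)$ and $u=x$. This proves the estimate of Lemma \ref{lem:corner}, which was the only use of coherence above. So Lemma \ref{lem:exist} provides an adapted random distribution $f$ satisfying \eqref{goal} for every radius. Adding \eqref{shift} with $u=x$ to \eqref{goal}, we get
\[
N_x^\lambda\big((f-F_m)(\varphi)\big)\lesssim\lambda^\gamma[\varphi]_\lambda
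\qquad\text{whenever }\supp\varphi\subset U .
\]
For $\rho=R+\eta$ this contains the asserted bounds at the point $m$. They are locally uniform, because $x$ stays bounded when $m$ does.

For uniqueness, suppose that the asserted bounds hold with $R=2$ and $\eta=\frac14$, and take $\rho=\frac94$. The bounds at $m$ and \eqref{shift} with $u=x$ give the estimate in \eqref{goal} for all $\varphi$ supported in $m+S^\lambda[-2,2]^d$. This box contains $x+S^\lambda[\frac14,2]^d$, so Lemma \ref{lem:unique} applies. \qed

\appendix
\section{A BDG-type inequality}

Burkholder's inequality \cite{Bur} states that for $1<p<\infty$ there is a constant $\kappa_p$ such that every finite martingale difference sequence $(D_k)$ in $L_p$ satisfies $\norm{\sum_kD_k}_{L_p}\le\kappa_p\norm{(\sum_kD_k^2)^{1/2}}_{L_p}$. For $p\ge2$, the triangle inequality in $L_{p/2}$ turns this into
\begin{equation}\label{burk}
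\Big\lVert\sum_kD_k\Big\rVert_{L_p}\le\kappa_p\Big(\sum_k\norm{D_k}_{L_p}^2\Big)^{1/2}.
\end{equation}
The following consequence is the estimate of \cite[Section 2]{Le}, with a delay of two steps instead of one.

\begin{lemma}\label{lem:bdg}
Let $(\mathcal G_k)$ be a filtration. For $k=1,\dots,n$, let $Y_k$ be $\mathcal G_{k+2}$-measurable, with $\norm{Y_k}_{L_p}\le a$ and $\norm{\EE[Y_k\mid\mathcal G_k]}_{L_p}\le b$. Then
\[
\Big\lVert\frac1n\sum_{k=1}^nY_k\Big\rVert_{L_p}\le b+\frac{4\kappa_p\,a}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Put $D_k=Y_k-\EE[Y_k\mid\mathcal G_k]$, so that $\norm{D_k}_{L_p}\le2a$. The $D_k$ with even index form a martingale difference sequence, and so do those with odd index. By \eqref{burk}, each of the two sums has norm at most $2\kappa_pa\sqrt n$. The sum of the conditional expectations has norm at most $nb$.
\end{proof}

\end{document}
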